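# A to-do list proof of the 6-approximation for min-max replenishment on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosman, van Ee, Jiao, Marchetti-Spaccamela, Ravi and Stougie gave a 6-approximation for min-max replenishment with fixed turnover times on trees. We give a short, self-contained proof of their theorem with a different algorithm: keep a to-do list in a fixed order, and each day serve as much of it as a budget allows. The analysis follows one number, the length of the round trip through the list. Trying two roundings instead of one improves the factor to 9/2.

## 1. Introduction

An instance consists of a tree with edge lengths $c(e)\ge 0$, rooted at a *depot* $s$. Its other $n\ge1$ vertices are *clients*, and each client $v$ has a positive integer *turnover time* $\tau_v$, given in binary. A *schedule* specifies, for each day $t=0,1,2,\dots$, a tour that starts and ends at $s$. It is *feasible* if each client $v$ is visited at least once in every $\tau_v$ consecutive days. The goal is a feasible schedule whose longest tour is as short as possible. We write OPT for the optimal value.

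**Theorem 1** (Bosman et al. [2]). *A feasible schedule in which every tour has length at most $6\,\mathrm{OPT}$ can be computed in polynomial time.*

### Previous results

Theorem 1 is the main result of [2]. That paper also proves NP-hardness on stars, gives an $O(\log n)$-approximation on general graphs, and asks whether the factor 6 can be improved. I know of no different proof of Theorem 1 and no smaller published factor. Comparisons below refer to the arXiv version of [2].

The proof in [2] rounds the turnover times and makes them monotone along root paths. It then recursively bisects an Euler tour, assigning both clients and edges to residue classes of days. The analysis needs:

- a lemma comparing the rounded and original optima;
- a lemma that the recursion loses no client;
- an inductive case analysis showing that each day's edges, with one extra root path, are connected and span that day's clients;
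- a second induction bounding the cost of those edges;
- a compact representation of the schedule, whose period may be exponential.

### What is new

1. **A simpler proof of Theorem 1** (Sections 2 and 3). It consists of one counting argument, valid in any metric, and one geometric series. There is no recursion and no assignment of edges to days, so there is no connectivity statement to prove.
2. **An explicit schedule.** The algorithm uses $O(n^2)$ arithmetic operations and outputs fewer than $2n$ tours, to be repeated cyclically.
3. **A $9/2$-approximation** (Section 4), which answers the question in [2]. The estimates in [2] can be combined more carefully to give 5, and $9/2$ improves on that too.

### Credit for ideas

The lower bound (4) below and the use of powers of two for this problem are from [2]. We reprove everything we use. Building one tour per frequency class is standard in logarithmic approximations for this and related patrolling problems [1, 2, 5, 6]. Giving priority to shorter periods is the rate-monotonic rule of Liu and Layland [7], which is well known to allow full processor utilization when the periods divide one another. Cutting a tour at the price of one round trip to the depot is the tour splitting of Frederickson, Hecht and Kim [4].

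The observation that combines these ideas is that the rate-monotonic rule cuts *at most one tour per day*, however many classes there are.

## 2. The to-do list rule

Let $d$ be the shortest-path distance, and let $R=2\max_v d(s,v)$. For a list of clients $X=(x_1,\dots,x_r)$, the round trip through $X$ has length
$$\ell(X)=d(s,x_1)+d(x_1,x_2)+\dots+d(x_r,s),$$
with $\ell(\emptyset)=0$. By the triangle inequality, deleting clients never increases $\ell$, and a concatenation satisfies $\ell(XY)\le \ell(X)+\ell(Y)$. Cutting $X$ at a client $x_k$ costs at most $R$:
$$\ell(x_1,\dots,x_k)+\ell(x_k,\dots,x_r)=\ell(X)+2d(s,x_k)\le \ell(X)+R. \tag{1}$$

Let $M$ be a finite set of positive integers, each dividing the next. Suppose the clients are partitioned into possibly empty lists $C_m$, $m\in M$. We want to visit the clients of $C_m$ every $m$ days. The average daily workload is
$$A=\sum_{m\in M}\frac{\ell(C_m)}{m}.$$
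Order all clients by concatenating the lists $C_m$ in increasing order of $m$. Keep a *to-do list*, initially empty and always sorted in this order.

> **Rule for day $t=0,1,2,\dots$**
>
> *Refill.* For every $m\in M$ that divides $t$, add to the to-do list all clients of $C_m$ not already on it.
>
> *Serve.* Take the longest prefix $X$ of the to-do list with $\ell(X)\le A+R$. Drive the round trip through $X$, and delete $X$ from the list.

Every tour has length at most $A+R$ by construction.

**Lemma.** *Each client of $C_m$ is served at least once in every $m$ consecutive days. The schedule repeats every $\max M$ days.*

*Proof.* Fix $m\in M$. A listed client is served exactly when the prefix ending with it has length at most $A+R$. This does not depend on later clients. So we may keep the budget $A+R$ and ignore all lists $C_h$ with $h>m$.

Every remaining $h$ divides $m$. Hence the refills repeat every $m$ days, and the to-do list is completely full after the refills on days $0,m,2m,\dots$. The whole process therefore repeats every $m$ days. For $m=\max M$ this is the second claim. For the first claim, it now suffices to show that the list is emptied on one of the days $0,\dots,m-1$.

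Suppose it is not. We follow the value of $\ell$ on the to-do list, which starts at $0$.

*The refills add at most $mA$ in total.* The numbers $h$ that divide $t$ form an initial segment of $M$. So after the refill on day $t$, the list consists of these lists $C_h$, followed by a sublist of the old list. Thus $\ell$ grows by at most $\sum_{h\mid t}\ell(C_h)$. In $m$ days each $C_h$ is refilled $m/h$ times, so the total growth is at most
$$\sum_{h\le m}\frac mh\,\ell(C_h)\le mA.$$

*Each day's service removes more than $A$.* Let the list be $(x_1,\dots,x_r)$, and let $x_k$ be the first client not served. Then $\ell(x_1,\dots,x_k)>A+R$. By (1), the list that remains satisfies
$$\ell(x_k,\dots,x_r)<\ell(x_1,\dots,x_r)-A.$$

After $m$ days, $\ell$ is therefore negative, a contradiction. ∎

## 3. Proof of Theorem 1

**Algorithm.** Let $N$ be the least power of two with $N\ge n$, and let $M=\{1,2,4,\dots,N\}$. Put each client $v$ in $C_m$ for the largest $m\in M$ with $m\le\tau_v$. Order each $C_m$ by a depth-first preorder of the tree. Run the rule for $N$ days, and output the $N$ served lists, to be repeated cyclically.

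By the Lemma, this schedule is feasible. Since $N<2n$, computing the distances and simulating the rule take $O(n^2)$ arithmetic operations. It remains to show that $A+R\le 6\,\mathrm{OPT}$.

**Upper bound on $A$.** For an edge $e$, let $q(e)$ be the least turnover time of a client below $e$, and put
$$L=\sum_e\frac{2c(e)}{q(e)}.$$
The clients below $e$ are consecutive in preorder. So the round trip through $C_m$ crosses $e$ twice if $C_m$ has a client below $e$, and otherwise not at all.

If it crosses $e$ and $m<N$, then that client $v$ satisfies $q(e)\le\tau_v<2m$. The reciprocals of the powers of two greater than $q(e)/2$ sum to less than $4/q(e)$. Hence
$$\sum_{m<N}\frac{\ell(C_m)}m\le\sum_e 2c(e)\cdot\frac4{q(e)}=4L.$$
The last list has at most $n$ clients, so $\ell(C_N)\le nR\le NR$. Therefore
$$A\le 4L+R. \tag{2}$$

**Lower bounds on OPT.** The farthest client must be visited on some day, so
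$$R\le\mathrm{OPT}. \tag{3}$$
Every feasible schedule crosses $e$ at least twice in every $q(e)$ consecutive days. If $Q$ is a common multiple of all the $q(e)$, its first $Q$ tours thus have total length at least $QL$. One of them has length at least $L$, so
$$L\le\mathrm{OPT}. \tag{4}$$

By (2), (3) and (4), every tour has length at most $A+R\le4L+2R\le6\,\mathrm{OPT}$. ∎

## 4. Two further consequences

The proof of Theorem 1 is complete and does not use this section.

### A better factor

The Lemma allows any chain of divisors, so we can try two chains and keep the better one. Choosing among several roundings is a familiar device in pinwheel scheduling [3].

**Theorem 2.** *On trees, a feasible schedule in which every tour has length at most $\frac92\,\mathrm{OPT}$ can be computed with $O(n^2)$ arithmetic operations.*

*Proof.* Let $P_1=\{1,2,4,8,\dots\}$ and $P_2=\{1,3,6,12,\dots\}$. For $i=1,2$, let $N_i$ be the least element of $P_i$ that is at least $14n$. Run the algorithm of Section 3 with $N=N_i$ and $M=P_i\cap[1,N_i]$, and let $A_i$ be its value of $A$. Both schedules are feasible by the Lemma. Both runs take $O(n^2)$ operations, since $N_i<28n$. Return the schedule with the smaller $A_i$.

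For a positive integer $q$, let $\lfloor q\rfloor_i$ be the largest element of $P_i$ that is at most $q$, and put
$$f_i(q)=\sum_{m\in P_i,\ m\ge\lfloor q\rfloor_i}\frac qm .$$
Suppose that $m<N_i$ and the round trip through $C_m$ crosses $e$. Then $m=\lfloor\tau_v\rfloor_i$ for some client $v$ below $e$, so $m\ge\lfloor q(e)\rfloor_i$. The last list contributes at most $nR/N_i\le R/14$ to $A_i$. Hence
$$A_i\le\sum_e\frac{2c(e)}{q(e)}\,f_i(q(e))+\frac R{14}.$$

Every $q\ge3$ lies in $[3b,6b)$ for some $b\in\{1,2,4,\dots\}$. Summing the geometric series gives the following values.

| Range of $q$ | $f_1(q)$ | $f_2(q)$ |
|---|---|---|
| $q\in\{1,2\}$ | $2$ | $5q/3\le 10/3$ |
| $3b\le q<4b$ | $q/b<4$ | $2q/(3b)<8/3$ |
| $4b\le q<6b$ | $q/(2b)<3$ | $2q/(3b)<4$ |

In every row, $4f_1(q)+3f_2(q)\le24$. So by (3) and (4),
$$\min(A_1,A_2)+R\le\frac{4A_1+3A_2}{7}+R\le\frac{24}{7}L+\frac{15}{14}R\le\frac92\,\mathrm{OPT}.\qquad∎$$

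### General graphs

Section 2 uses only the triangle inequality, so the same rule also recovers the $O(\log n)$-approximation of [2] on any connected graph. Form the classes $C_m$ as in Section 3. Order each one by a preorder, from $s$, of a minimum spanning tree of $C_m\cup\{s\}$ in the metric $d$.

For $m<N$, any $2m$ consecutive tours of an optimal schedule together visit all of $C_m$. The spanning tree therefore has length at most $2m\,\mathrm{OPT}$, and $\ell(C_m)/m\le4\,\mathrm{OPT}$. There are $\lceil\log_2 n\rceil$ such values of $m$. As before, $\ell(C_N)/N\le R\le\mathrm{OPT}$. So every tour has length at most
$$A+R\le(4\lceil\log_2n\rceil+2)\,\mathrm{OPT}.$$
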